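\documentclass[a4paper,11pt,reqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ABD}{ABD}

\title{Existence of Associative Block Designs and a $q$-ary Analogue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

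\maketitle

\begin{abstract}
We consider the existence problem for associative block designs, which goes back to Rivest's work of 1974. An $\ABD(k,w)$ can exist only if $k$ divides $w2^{w-1}$ and $k\leq(\frac12+o(1))w^2$, while the known constructions reach only $k\approx w^{1.29}$. We show that the divisibility condition is sufficient whenever $w\leq k\leq cw^2/\log w$, where $c>0$ is an absolute constant. This solves the existence problem up to a logarithmic factor in the range of $k$, and shows that the largest possible value of $k$ is $w^{2-o(1)}$. We establish the same result over every finite alphabet.
\end{abstract}

\tableofcontents

\section{Introduction}

An associative block design $\ABD(k,w)$ is a partition of $\{0,1\}^k$ into subcubes such that every part fixes exactly $w$ coordinates and every coordinate is fixed by the same number of parts. These designs were introduced by Rivest \cite{Riv74,Riv76} as hash functions for partial-match retrieval, and accounts of them can be found in the textbooks \cite[Section 6.5]{Knuth} and \cite[Chapter 9]{vLW}. The parts are the buckets in which $k$-bit records are stored. The condition on the parts keeps the average number of buckets examined by a query as small as possible, while the condition on the coordinates ensures that no query on a single bit is more expensive than another. As with any class of designs, the first problem is to decide for which parameters they exist. The difficulty lies in making $k$ large in comparison with $w$, that is, in allowing records that are much longer than the addresses of their buckets.

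Rivest found two necessary conditions for the existence of an $\ABD(k,w)$, namely that $k$ divides $w2^{w-1}$ and that $w^2\geq 2k(1-2^{-w})$. On the constructive side, \cite{Riv76} contains an $\ABD(4,3)$, an infinite family with $w=k-1$, and a product that combines an $\ABD(k_1,w_1)$ and an $\ABD(k_2,w_2)$ into an $\ABD(k_1k_2,w_1w_2)$. Brouwer \cite{Bro76} proved a monotonicity theorem, by which a given design yields others with at least as many coordinates and no greater ratio $k/w$. La Poutr\'e and van Lint \cite{LPvL} showed that there is no $\ABD(10,5)$, and in 1999 Brouwer \cite{Bro99} constructed an $\ABD(8,5)$. The powers of this last design have $k=w^{\log 8/\log 5}$, where $\log 8/\log 5\approx 1.292$. As far as we are aware, no larger exponent has been obtained since, so that existence has been undecided for essentially the whole range between $w^{1.3}$ and $w^2/2$.

In this paper we show that an $\ABD(k,w)$ exists whenever $w\leq k$, the divisibility condition holds, and $w^2\geq Ck\log(2k/w)$, where $C$ is an absolute constant. The exponent $2$ in Rivest's bound is therefore the correct one. Moreover, for a given $w$, a design exists for all but a proportion $O(\log\log w/\log w)$ of those $k$ that satisfy the two necessary conditions. We work throughout over an alphabet of arbitrary size $q\geq2$, as this requires no additional argument. Our result stops short of a complete classification: the values of $k$ within a factor $O(\log w)$ of Rivest's bound are not decided here, and the constant $C$ is too large to settle any small case.

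The proof has two parts. We first show that exact regularity can be deferred: if every part of a subcube partition fixes few coordinates, and every coordinate is fixed on only a small fraction of the cube, then the partition can be refined to an associative block design. We then construct such partitions. Here we build on the work of Benjamini, Schramm and Wilson \cite{BSW}, who used coalescing paths on a wrapped butterfly graph to obtain a randomised algorithm for a balanced Boolean function that reads each bit with small probability. We take from \cite{BSW} the use of this kind of graph, the idea of following all paths from a random layer, and the method of estimating coalescence by counting isolated collisions. Their algorithm does not itself give a suitable partition. Once its random choices are fixed, the first bit that it reads is read on every input, and its cost is small only on average. We overcome these obstacles by storing the random choices in a table that is part of the input, at an address that the paths themselves determine, and by referring the inputs on which the paths merge too slowly to a smaller partition of the same kind. Tables addressed in this way are familiar from the cheat sheets of \cite{ABK}, which were applied to subcube partitions in \cite{AKK}, while the use of coalescence to eliminate the dependence on a starting point goes back to \cite{PW}.

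We proceed in the following order. In Section~\ref{sec:prelim} we fix our terminology on subcube partitions and recall the necessary conditions. In Section~\ref{sec:refine} we give a criterion for a partition to have a refinement that is an associative block design. In Section~\ref{sec:coal} we prove the estimates on coalescing paths that we need, and in Section~\ref{sec:load} we use them to construct partitions that meet the criterion. Our main result, Theorem~\ref{thm:main}, is deduced in Section~\ref{sec:exist}. In Section~\ref{sec:binary} we specialise to the binary alphabet and compare the result with earlier work. We close in Section~\ref{sec:towards} with a discussion of the parameters that remain.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
We fix an integer $q\geq2$, which need not be a prime power, and we write $\Z_q$ for the integers modulo $q$. We write $[k]$ for the set $\{1,\dots,k\}$. Unless another distribution is specified, a random element of a finite set is uniformly distributed.
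\end{notation}

\begin{definition}
Let $N$ be a finite set, whose elements we call \emph{coordinates}.
\begin{enumerate}
\item A \emph{subcube} of $\Z_q^N$ is a set of the form $C=\{x\in\Z_q^N: x_i=a_i\text{ for all }i\in S\}$, where $S\subseteq N$ and $a\in\Z_q^S$. We call $\supp(C):=S$ the \emph{support} of $C$, we call $\wt(C):=|S|$ its \emph{weight}, and we call $q^{-\wt(C)}$ its \emph{measure}.
\item A \emph{subcube partition} is a partition $\mP$ of $\Z_q^N$ into subcubes. We write $\mP(x)$ for the part that contains $x$. The \emph{depth} of $\mP$ is the largest weight of a part.
\item The \emph{load} of a coordinate $i$ is $\ell_i(\mP):=\Pr[i\in\supp(\mP(x))]$, where $x\in\Z_q^N$ is random. The \emph{load} of $\mP$ is $\ell(\mP):=\max_{i}\ell_i(\mP)$.
\end{enumerate}
\end{definition}

Thus $\ell_i(\mP)$ is the total measure of the parts whose support contains $i$, and
\begin{equation}\label{eq:sumloads}
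\sum_{i\in N}\ell_i(\mP)=\E[\wt(\mP(x))].
\end{equation}

\begin{definition}
Let $1\leq w\leq k$. An \emph{associative block design} $\ABD_q(k,w)$ is a subcube partition of $\Z_q^k$ in which every part has weight $w$ and all coordinates have the same load. An $\ABD(k,w)$ is an $\ABD_2(k,w)$.
\end{definition}

An $\ABD_q(k,w)$ has $q^w$ parts and, by (\ref{eq:sumloads}), each of its coordinates has load $w/k$. It is customary to write a subcube as a word, with a star in each position outside its support.

\begin{example}[\cite{Riv76}]\label{ex:43}
The eight subcubes
\[
00{*}0,\quad 100{*},\quad {*}100,\quad 1{*}10,\quad 11{*}1,\quad 011{*},\quad {*}011,\quad 0{*}01
\]
form an $\ABD(4,3)$. Each coordinate has load $3/4$.
\end{example}

For $q=2$ the following conditions are those of Rivest; see also \cite[Lemma 2]{Tar} in connection with the first of them. We include the short argument for general $q$.

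\begin{proposition}\label{prop:necessary}
If an $\ABD_q(k,w)$ exists, then the following hold.
\begin{enumerate}
\item $k$ divides $wq^{w-1}$.
\item $k(1-q^{-w})\leq(1-q^{-1})w^2$. In particular, $k\leq w^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $i\in[k]$ and $a\in\Z_q$, and let $r$ be the number of parts that fix coordinate $i$ to the value $a$. The parts that do not fix $i$ have total measure $1-w/k$, and so
\[
\frac1q=\Pr[x_i=a]=\frac1q\Big(1-\frac wk\Big)+rq^{-w}.
\]
Hence $r=wq^{w-1}/k$, which must be an integer. Any two distinct parts fix some coordinate to different values. Counting ordered pairs of parts gives $q^w(q^w-1)\leq kq(q-1)r^2$, which is the second statement.
\end{proof}

\begin{definition}
A pair of integers $(k,w)$ is called \emph{admissible} if $1\leq w\leq k$ and $k$ divides $wq^{w-1}$.
\end{definition}

It will be convenient to specify a subcube partition by its supports.

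\begin{definition}
A \emph{support rule} on $\Z_q^N$ is a map $S$ from $\Z_q^N$ to the subsets of $N$ such that $S(x')=S(x)$ whenever $x'$ agrees with $x$ on $S(x)$.
\end{definition}

\begin{lemma}\label{lem:rule}
Let $S$ be a support rule on $\Z_q^N$. There is a subcube partition $\mP$ such that $\supp(\mP(x))=S(x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $C(x)$ be the subcube of all $x'$ that agree with $x$ on $S(x)$. We have $x\in C(x)$, and if $x'\in C(x)$ then $C(x')=C(x)$. The distinct sets $C(x)$ therefore partition $\Z_q^N$.
\end{proof}

\begin{remark}\label{rem:tree}
Consider a deterministic procedure that reads coordinates of $x$ one at a time, each choice depending only on the values already seen. If $x'$ agrees with $x$ on the coordinates read, then the procedure runs on $x'$ exactly as it does on $x$. The set of coordinates read is therefore a support rule. However, the first coordinate to be read has load $1$, so a non-trivial partition of small load cannot arise from a single procedure of this kind.
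\end{remark}

Finally, we recall a standard consequence of the max-flow min-cut theorem.

\begin{theorem}[\cite{Gale}]\label{thm:gale}
Let $G$ be a finite simple bipartite graph with vertex classes $A$ and $B$, and let $\Gamma(v)$ denote the set of neighbours of a vertex $v$. Let $f:A\cup B\longrightarrow\Z_{\geq0}$ satisfy $\sum_{v\in A}f(v)=\sum_{i\in B}f(i)$. Then $G$ has a spanning subgraph in which every vertex $v$ has degree $f(v)$ if and only if
\[
\sum_{i\in S}f(i)\leq\sum_{v\in A}\min\{f(v),|\Gamma(v)\cap S|\}\quad\text{for all }S\subseteq B.
\]
\end{theorem}

\section{Refinements of subcube partitions}\label{sec:refine}

In this section we reduce the existence problem to one that involves only inequalities. The outcome is Theorem~\ref{thm:transfer}, which says that a partition of small depth and small load can be refined to an associative block design. We first make the weights equal, and then the loads.

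To \emph{split} a subcube $C$ along a set $T$ of coordinates disjoint from $\supp(C)$ is to replace it by the $q^{|T|}$ subcubes of $C$ with support $\supp(C)\cup T$. This increases the load of each coordinate in $T$ by the measure of $C$ and leaves all other loads unchanged.

\begin{lemma}\label{lem:weights}
Let $u$ be an integer with $1\leq u\leq k/2$. Let $\mP$ be a subcube partition of $\Z_q^k$ with at least two parts and depth at most $u$. Then $\mP$ has a refinement whose parts are all subcubes of weight $u$ and whose load is at most $\ell(\mP)+2u/k$.
\end{lemma}

\begin{proof}
Every part of $\mP$ has non-empty support, and hence has measure at most $\ell(\mP)$. The same bound holds for the parts of any refinement of $\mP$.

Among the subcube partitions that refine $\mP$, have depth at most $u$, and have load at most $\ell(\mP)+2u/k$, let $\mQ$ be one with the greatest number of parts. Suppose that some $C\in\mQ$ has weight less than $u$. By (\ref{eq:sumloads}), the loads of $\mQ$ sum to at most $u$. More than $k/2$ coordinates lie outside $\supp(C)$, so one of these, say $i$, satisfies $\ell_i(\mQ)\leq 2u/k$. After splitting $C$ along $\{i\}$, the load of $i$ is at most $\ell(\mP)+2u/k$ and the depth is still at most $u$. This contradicts the choice of $\mQ$.
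\end{proof}

\begin{lemma}\label{lem:loads}
Let $1\leq u<w\leq k$ and suppose that $k$ divides $wq^u$. Let $\mQ$ be a subcube partition of $\Z_q^k$ whose parts all have weight $u$, and suppose that $\ell(\mQ)\leq(w-u)/k$. Then $\mQ$ has a refinement that is an $\ABD_q(k,w)$.
\end{lemma}

\begin{proof}
Write $t:=w-u$ and $\ell_i:=\ell_i(\mQ)$. The partition $\mQ$ has $q^u$ parts, of which exactly $q^u\ell_i$ fix the coordinate $i$. Therefore $b_i:=q^u(w/k-\ell_i)$ is a non-negative integer, and $\sum_{i}b_i=q^ut$ by (\ref{eq:sumloads}). It suffices to choose for each $C\in\mQ$ a set $T_C\subseteq[k]\setminus\supp(C)$ of size $t$, in such a way that each $i$ lies in exactly $b_i$ of these sets. Indeed, on splitting each $C$ along $T_C$, every part has weight $w$ and coordinate $i$ has load $\ell_i+b_iq^{-u}=w/k$.

We apply Theorem~\ref{thm:gale} to the graph in which $C\in\mQ$ is adjacent to $i\in[k]$ when $i\notin\supp(C)$, with $f(C)=t$ and $f(i)=b_i$. After division by $q^u$, the condition to be checked is that for every $S\subseteq[k]$,
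\begin{equation}\label{eq:hall}
\sum_{i\in S}\Big(\frac wk-\ell_i\Big)\leq\E\big[\min\{t,|S\setminus\supp(C)|\}\big],
\end{equation}
where $C$ is a random part of $\mQ$. Let $s:=|S|$.

If $s\leq t$, then the right-hand side of (\ref{eq:hall}) equals $\sum_{i\in S}(1-\ell_i)$, and the inequality holds since $w\leq k$. If $s\geq w$, then the right-hand side equals $t$, and the inequality holds since the numbers $w/k-\ell_i$, for $i\in[k]$, are non-negative and sum to $t$.

Suppose then that $t<s<w$, and let $Y:=|\supp(C)\setminus S|$. We have $|S\setminus\supp(C)|=s-u+Y$ and $\sum_{i\in S}\ell_i=u-\E[Y]$. Since both $Y$ and $w-s$ lie between $0$ and $k-s$, we obtain
\[
\min\{t,s-u+Y\}=s-u+\min\{w-s,Y\}\geq s-u+\frac{w-s}{k-s}\,Y.
\]
The right-hand side of (\ref{eq:hall}) minus the left-hand side is therefore at least
\[
s-u+\frac{w-s}{k-s}\,\E[Y]-\Big(\frac{sw}{k}-u+\E[Y]\Big)=(k-w)\Big(\frac sk-\frac{\E[Y]}{k-s}\Big).
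\]
This is non-negative, because $\E[Y]=\sum_{i\notin S}\ell_i\leq(k-s)t/k$ and $t<s$.
\end{proof}

\begin{example}
Let $q=2$ and let $\mQ$ be obtained from Example~\ref{ex:43} by appending twenty stars to each word. Lemma~\ref{lem:loads} applies with $u=3$, $w=21$ and $k=24$. We have $t=18$, with $b_i=1$ for the four old coordinates and $b_i=7$ for the twenty new ones. Divide the new coordinates into four sets of size $3$ and four sets of size $2$, and assign these sets to the eight words in the order listed. Split each word along the new coordinates that are not assigned to it, and split each of the first four words along its old star as well. The result is an $\ABD(24,21)$.
\end{example}

\begin{theorem}\label{thm:transfer}
Let $(k,w)$ be admissible, with $\log_2k\leq w/4$. Suppose that for some $n\leq k$ there is a subcube partition of $\Z_q^n$ with at least two parts, depth at most $w/4$, and load at most $w/(4k)$. Then an $\ABD_q(k,w)$ exists.
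\end{theorem}

\begin{proof}
By appending stars we may assume that $n=k$. Let $u:=\lfloor w/4\rfloor$. The depth of the given partition is a positive integer, so it is at most $u$, and $1\leq u\leq k/2$. By Lemma~\ref{lem:weights} there is a subcube partition $\mQ$ of $\Z_q^k$ whose parts all have weight $u$, and for which
\[
\ell(\mQ)\leq\frac{w}{4k}+\frac{2u}{k}\leq\frac{3w}{4k}\leq\frac{w-u}{k}.
\]
Let $p^e$ be a prime power dividing $k$. If $p$ does not divide $q$, then $p^e$ divides $w$, by admissibility. If $p$ divides $q$, then $p^e$ divides $q^u$, since $e\leq\log_2k\leq w/4$. Hence $k$ divides $wq^u$, and Lemma~\ref{lem:loads} applies to $\mQ$.
\end{proof}

\section{A coalescence estimate}\label{sec:coal}

We now study a system of coalescing paths, together with a procedure that can certify that they have all merged. The properties of this procedure that we need in Section~\ref{sec:load} are collected in Proposition~\ref{prop:sweep}. The material is a variant of \cite[Section 2.2]{BSW}. We give full proofs, since we require an arbitrary alphabet, explicit constants, and a bound on the number of coordinates read that holds for every input.

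\begin{notation}\label{not:butterfly}
Let $d$ be a positive integer. We set
\[
V:=\Z_q^d,\qquad H:=|V|=q^d,\qquad M:=q^{d+7},\qquad W:=2dM.
\]
Let $e_0,\dots,e_{d-1}$ be the standard basis of $V$ and, for any integer $j$, let $e_j:=e_{j\bmod d}$. The elements $(j,p)$ of $\Z_W\times V$ are called \emph{sites}, and $j$ is called the \emph{layer} of $(j,p)$. A \emph{configuration} is an element $x\in\Z_q^{\Z_W\times V}$.
\end{notation}

\begin{definition}
Let $x$ be a configuration. For any integer $j$ we define $F_j:V\longrightarrow V$ by
\[
F_j(p):=p+x_{j,p}\,e_j,
\]
where layers are read modulo $W$. For integers $a\leq b$ we define $F_{a,b}:=F_{b-1}\circ\cdots\circ F_a$, with $F_{a,a}$ being the identity.
\end{definition}

Since $d$ divides $W$, we have $F_{a+W,b+W}=F_{a,b}$. If $x$ is random, then any $W$ consecutive maps $F_j$ are independent. Furthermore, the distribution of the sequence $(F_j)_{j\in\Z}$ is unchanged when its indices are shifted by a multiple of $d$.

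\begin{lemma}\label{lem:symmetry}
Let $x$ be a random configuration and let $a\leq b$. The following hold.
\begin{enumerate}
\item $\Pr[p\in F_{a,b}(V)]=\E[|F_{a,b}(V)|]/H$ for every $p\in V$.
\item If $P$ is uniformly distributed on $V$ and independent of $x$, then $F_{a,b}(P)$ is uniformly distributed on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in V$ and define $x'_{j,p}:=x_{j,p-v}$. Then $x'$ has the same distribution as $x$, and the maps that it defines satisfy $F'_{a,b}(p+v)=F_{a,b}(p)+v$. The distributions of the set $F_{a,b}(V)$ and of the point $F_{a,b}(P)$ are thus invariant under every translation of $V$, which gives both statements.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $x$ be a random configuration and let $A\subseteq V$ be a fixed set of size $m\geq1$. Then
\[
\E[|F_{0,2d}(A)|]\leq m-\frac{m(m-1)}{32m+8H/d}.
\]
\end{lemma}

\begin{proof}
Let $A=\{p_1,\dots,p_m\}$. Let $\xi_{a,j}$, for $a\in[m]$ and $0\leq j<2d$, be independent random elements of $\Z_q$. We consider $m$ independent walkers, where walker $a$ is at the point
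\[
P_a(t):=p_a+\sum_{j=0}^{t-1}\xi_{a,j}e_j
\]
at time $t$, for $0\leq t\leq 2d$. Initially all walkers are \emph{alive}. Whenever several living walkers arrive at the same point, all of them die except the one of least index. The points $P_a(t)$ remain defined for dead walkers.

The walkers alive at time $t$ occupy distinct points and, given the past, they move by independent uniform multiples of $e_t$. The points of $F_{0,t}(A)$ move by the same rule, since $2d\leq W$. Hence $|F_{0,2d}(A)|$ has the same distribution as the number of walkers alive at time $2d$.

We say that two walkers $a\neq b$ \emph{meet} if $P_a(t)=P_b(t)$ for some $t$ with $d<t\leq 2d$. In this case at most one of them is alive at time $2d$. Fix $a\neq b$ and, for $0\leq j<2d$, let $\eta_j$ be the coefficient of $e_j$ in $P_a(j+1)-P_b(j+1)$. Then $\eta_j$ is the sum of $\xi_{a,j}-\xi_{b,j}$ and a function of the earlier steps, so the $\eta_j$ are independent and uniform. For $t\geq d$ the coordinates of $P_a(t)-P_b(t)$ are $\eta_{t-d},\dots,\eta_{t-1}$, in some order. For $d<t\leq2d$, consider the event
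\[
\eta_{t-d-1}\neq0\quad\text{and}\quad\eta_{t-d}=\dots=\eta_{t-1}=0.
\]
These $d$ events are pairwise disjoint, because $t-d\leq t'-d-1\leq t-1$ whenever $d<t<t'\leq2d$. Each has probability $(1-q^{-1})/H$ and implies that $a$ and $b$ meet. Hence $a$ and $b$ meet with probability at least $d/(2H)$. On the other hand, the position of a walker at any time $t\geq d$ is uniformly distributed on $V$. Given the walks of $a$ and $b$, any third walker therefore meets one of them with probability at most $2d/H$.

Now give each walker one of $g:=\lceil 4md/H\rceil$ colours at random, independently of everything else. Call a pair of walkers \emph{isolated} if they have the same colour, they meet, and neither meets any other walker of that colour. By the above, a given pair is isolated with probability at least
\[
\frac1g\cdot\frac{d}{2H}\cdot\Big(1-\frac{2d(m-2)}{gH}\Big)\geq\frac{d}{4gH}.
\]
Distinct isolated pairs are disjoint, and each contains a walker that dies. The expected number of deaths is thus at least $m(m-1)d/(8gH)$. Since $gH/d\leq 4m+H/d$, this proves the lemma.
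\end{proof}

\begin{theorem}\label{thm:coal}
Let $x$ be a random configuration and let $m_i:=|F_{0,2di}(V)|$ for $0\leq i\leq M$. Then
\[
\sum_{i=0}^{M-1}\E[m_i-1]\leq\frac Mq.
\]
\end{theorem}

\begin{proof}
For a positive integer $m$, let $\psi(m):=32+8H/(dm)$ and $G(m):=\sum_{j=2}^m\psi(j)$. Since $\psi$ is decreasing and $m_{i+1}\leq m_i$, we have
\[
G(m_i)-G(m_{i+1})\geq\psi(m_i)(m_i-m_{i+1}).
\]
For $i<M$, the map $F_{2di,2d(i+1)}$ is independent of $F_{0,2di}$ and has the same distribution as $F_{0,2d}$. By Lemma~\ref{lem:drift}, the conditional expectation of $m_i-m_{i+1}$ given $F_{0,2di}$ is at least $(m_i-1)/\psi(m_i)$. Hence $\E[G(m_i)]-\E[G(m_{i+1})]\geq\E[m_i-1]$. Summing over $i$ gives
\[
\sum_{i=0}^{M-1}\E[m_i-1]\leq G(H)\leq32H+\frac{8H}{d}\ln H=(32+8\ln q)H\leq q^6H=\frac Mq.\qedhere
\]
\end{proof}

\begin{definition}\label{def:sweep}
Let $x$ be a configuration, let $s\in\{0,\dots,M-1\}$, and let $a:=2ds$. The \emph{sweep from $s$} is the following procedure. For $t=0,\dots,W-1$ in turn, it reads $x$ at the sites $(a+t,p)$ with $p\in F_{a,a+t}(V)$, using a fixed ordering of $V$. If the number of sites read reaches $2W$, then the sweep stops at once and \emph{fails}. Otherwise, it \emph{succeeds}.
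\end{definition}

The set $F_{a,a+t}(V)$ is determined by the values read before step $t$, so a sweep is a procedure of the kind described in Remark~\ref{rem:tree}. It succeeds if and only if
\begin{equation}\label{eq:success}
\sum_{t=0}^{W-1}|F_{a,a+t}(V)|<2W.
\end{equation}
In this case some term of the sum equals $1$, so that $F_{a,a+W}$ is constant, say with value $v$. We then call $F_{a,W}(v)$ the \emph{output} of the sweep. Since $a\leq W\leq a+W$, the output is determined by the values read.

\begin{proposition}\label{prop:sweep}
The following hold.
\begin{enumerate}
\item If some sweep succeeds on $x$ with output $c$, then $F_{0,2W}(p)=c$ for every $p\in V$.
\item For each $s$, the sweep from $s$ fails on a random configuration with probability at most $1/q$.
\item If $s$ and $x$ are random and independent, then any given site is read by the sweep from $s$ with probability at most $2/H$.
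\end{enumerate}
\end{proposition}

\begin{proof}
Let $a:=2ds$. The first statement follows from
\[
F_{0,2W}=F_{a+W,2W}\circ F_{a,a+W}\circ F_{0,a}=F_{a,W}\circ F_{a,a+W}\circ F_{0,a}.
\]

For fixed $s$, the numbers $m_i^{(s)}:=|F_{a,a+2di}(V)|$ have the same distribution as the numbers $m_i$ of Theorem~\ref{thm:coal}. Moreover, $|F_{a,a+t}(V)|\leq m_i^{(s)}$ for $i=\lfloor t/(2d)\rfloor$. The sum in (\ref{eq:success}) is therefore at most $W+2d\sum_{i=0}^{M-1}(m_i^{(s)}-1)$. If the sweep fails, then $\sum_{i=0}^{M-1}(m_i^{(s)}-1)\geq M$. By Theorem~\ref{thm:coal} and Markov's inequality, this has probability at most $1/q$.

Finally, fix a site $(j,p)$. For each $s$, let $t\in\{0,\dots,W-1\}$ be such that $2ds+t\equiv j\pmod W$, and let $i(s):=\lfloor t/(2d)\rfloor$. The map $s\mapsto i(s)$ is a permutation of $\{0,\dots,M-1\}$. The sweep from $s$ reads $(j,p)$ only if $p\in F_{a,a+t}(V)$, which by Lemma~\ref{lem:symmetry} has probability at most $\E[m_{i(s)}]/H$. By Theorem~\ref{thm:coal}, the average of these bounds over $s$ is at most $(1+q^{-1})/H$.
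\end{proof}

\section{Partitions of small load}\label{sec:load}

We can now construct the partitions required by Theorem~\ref{thm:transfer}. The input consists of a configuration, a table that names one sweep for each $c\in V$, and an input to the previous partition in the sequence. The last of these provides a starting point, the path from that point leads to an entry of the table, and we carry out the sweep named there. If the sweep succeeds, then it shows that the starting point was irrelevant. The coordinates used to find the entry can then be left out of the support, and it is this omission that reduces their load.

\begin{lemma}\label{lem:label}
Let $\mP$ be a subcube partition of $\Z_q^n$ whose parts all have weight at least $d$. There is a map $\pi:\Z_q^n\longrightarrow\Z_q^d$ that is constant on each part of $\mP$ and takes all values equally often.
\end{lemma}

\begin{proof}
List the parts in order of non-increasing measure and consider the partial sums of their measures. Let $\sigma$ be such a partial sum and let $\tau$ be the measure of the next part. Both $\sigma$ and $q^{-d}$ are integer multiples of $\tau$, so no multiple of $q^{-d}$ lies strictly between $\sigma$ and $\sigma+\tau$. The list therefore divides into $q^d$ consecutive groups, each of total measure $q^{-d}$. We let $\pi$ take a different value on each group.
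\end{proof}

\begin{theorem}\label{thm:partition}
For every $d\geq1$ there exist an integer $n_d\leq4dq^{2d+7}$ and a subcube partition $\mP_d$ of $\Z_q^{n_d}$ with the following properties:
\begin{enumerate}
\item every part of $\mP_d$ has weight at least $d+1$,
\item $\ell(\mP_d)\leq4q^{-d}$,
\item $\mP_d$ has depth at most $18dq^{d+7}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n_0:=1$ and let $\mP_0$ be the partition of $\Z_q$ into singletons, which has Properties 1 and 2 for $d=0$. Let $d\geq1$ and suppose that $\mP_{d-1}$ has been constructed. We adopt Notation~\ref{not:butterfly}, and we let $\pi:\Z_q^{n_{d-1}}\longrightarrow V$ be the map given by Lemma~\ref{lem:label} for $\mP_{d-1}$.

The points of the new cube are the triples $(x,y,z)$, where $x$ is a configuration, $y\in\Z_q^{n_{d-1}}$, and $z=(z_c)_{c\in V}$ with $z_c\in\Z_q^{d+7}$. We identify $\Z_q^{d+7}$ with $\{0,\dots,M-1\}$, so that each $z_c$ names a sweep. For such a triple we define
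\[
\gamma:=F_{0,2W}(\pi(y))\in V.
\]
We say that the pair $(x,z)$ is \emph{settled} if there exists $c\in V$ such that the sweep from $z_c$ succeeds on $x$ with output $c$. By Part 1 of Proposition~\ref{prop:sweep}, the output of any successful sweep equals $\gamma$, whatever the value of $y$. It follows that the only possible such $c$ is $\gamma$, and that
\begin{equation}\label{eq:settled}
(x,z)\text{ is settled if and only if the sweep from }z_\gamma\text{ succeeds on }x.
\end{equation}

We associate two sets of coordinates with $(x,y,z)$. The set $S_1$ consists of the $d+7$ coordinates of $z_\gamma$ and the sites read by the sweep from $z_\gamma$. The set $S_2$ consists of the coordinates of $y$ in $\supp(\mP_{d-1}(y))$ and the sites $(j,F_{0,j}(\pi(y)))$ for $0\leq j<2W$. We define
\[
S(x,y,z):=\begin{cases}S_1&\text{if }(x,z)\text{ is settled},\\ S_1\cup S_2&\text{otherwise.}\end{cases}
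\]

We claim that $S$ is a support rule. Let $(x',y',z')$ agree with $(x,y,z)$ on $S(x,y,z)$, and let $\gamma'$, $S_1'$ and $S_2'$ be the objects associated with it. Suppose first that $(x,z)$ is settled. Then $z'_\gamma=z_\gamma$, and the sweep from $z_\gamma$ runs on $x'$ exactly as it does on $x$, so it succeeds with output $\gamma$. Thus $(x',z')$ is settled, and $\gamma'=\gamma$ by Part 1 of Proposition~\ref{prop:sweep} applied to $x'$. Hence $S(x',y',z')=S_1'=S_1$. Suppose now that $(x,z)$ is not settled. Then $y'\in\mP_{d-1}(y)$ and so $\pi(y')=\pi(y)$. By induction on $j$, the points $F_{0,j}(\pi(y))$ for $0\leq j\leq2W$ are the same for $x'$ as for $x$, which gives $S_2'=S_2$ and $\gamma'=\gamma$. Again $z'_\gamma=z_\gamma$ and the sweep from $z_\gamma$ runs on $x'$ as it does on $x$, so it fails and $S_1'=S_1$. By (\ref{eq:settled}), the pair $(x',z')$ is not settled, and hence $S(x',y',z')=S_1\cup S_2$. This proves the claim. We let $\mP_d$ be the partition given by Lemma~\ref{lem:rule}. Property 1 holds because $|S_1|\geq d+7$.

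We turn to the loads. Let $(x,y,z)$ be random. By Lemma~\ref{lem:symmetry}, each point $F_{0,j}(\pi(y))$ is uniformly distributed on $V$, and in particular so is $\gamma$. Since $\gamma$ is a function of $(x,y)$, the entry $z_\gamma$ is uniformly distributed and independent of $(x,y)$. There are three kinds of coordinate to consider.
\begin{enumerate}
\item[(a)] A coordinate of $z_c$ lies in $S(x,y,z)$ only if $\gamma=c$, which has probability $1/H$.
\item[(b)] Let $(j,p)$ be a site, with $0\leq j<W$. By Part 3 of Proposition~\ref{prop:sweep}, it lies in $S_1$ with probability at most $2/H$. It lies in $S_2$ only if $p$ is one of the points $F_{0,j}(\pi(y))$ and $F_{0,j+W}(\pi(y))$, which has probability at most $2/H$. Its load is thus at most $4/H$.
\item[(c)] A coordinate $i$ of $y$ lies in $S(x,y,z)$ if and only if $i\in\supp(\mP_{d-1}(y))$ and $(x,z)$ is not settled. These two events are independent, as the first depends only on $y$ and the second only on $(x,z)$. By (\ref{eq:settled}) and Part 2 of Proposition~\ref{prop:sweep}, the second has probability at most $1/q$. The load of $i$ is thus at most $\ell(\mP_{d-1})/q\leq4q^{-d}$.
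\end{enumerate}
Since $H=q^d$, this proves Property 2.

It remains to bound the depth and the number of coordinates. The depth of $\mP_{d-1}$ is at most $18dq^{d+6}\leq9dq^{d+7}$, and $n_{d-1}\leq4dq^{2d+5}\leq dq^{2d+7}$; these bounds also hold when $d=1$. Recall that $W=2dq^{d+7}$ and that a sweep reads at most $2W$ sites. The depth of $\mP_d$ is therefore at most
\[
9dq^{d+7}+4W+d+7\leq18dq^{d+7},
\]
while $n_d=n_{d-1}+H(W+d+7)\leq dq^{2d+7}+3dq^{2d+7}$.
\end{proof}

\section{The existence of associative block designs}\label{sec:exist}

Our main result is obtained by combining Theorem~\ref{thm:transfer} with Theorem~\ref{thm:partition}. We have made no attempt to optimise the constant.

\begin{notation}
We write $C_q:=5120\,q^9$.
\end{notation}

\begin{theorem}\label{thm:main}
Let $1\leq w\leq k$ be integers such that
\[
w^2\geq C_q\,k\log_2(2k/w).
\]
Then an $\ABD_q(k,w)$ exists if and only if $k$ divides $wq^{w-1}$.
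\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:necessary}, so suppose that $(k,w)$ is admissible. Let $\rho:=k/w\geq1$ and $\lambda:=\log_2(2\rho)\geq1$. The hypothesis says that $w\geq C_q\rho\lambda$. In particular, $w\geq C_q$ and $k\leq w^2$, so that $\log_2k\leq2\log_2w\leq w/4$.

Let $d$ be the least integer such that $q^d\geq16\rho$. Then $d\geq1$ and $q^d<16q\rho$, while $d\leq5+\log_2\rho\leq5\lambda$. The partition $\mP_d$ of Theorem~\ref{thm:partition} has at least two parts, and its load is at most $4q^{-d}\leq w/(4k)$. Its depth is at most
\[
18dq^{d+7}\leq18\cdot5\lambda\cdot16q^8\rho=1440\,q^8\rho\lambda\leq\frac w4,
\]
and its number of coordinates satisfies
\[
n_d\leq4dq^{2d+7}\leq4\cdot5\lambda\cdot256\,q^9\rho^2=C_q\rho^2\lambda\leq\rho w=k.
\]
By Theorem~\ref{thm:transfer}, an $\ABD_q(k,w)$ exists.
\end{proof}

\begin{corollary}\label{cor:range}
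Let $(k,w)$ be admissible, with $w\geq2$ and $k\leq w^2/(C_q\log_2w)$. Then an $\ABD_q(k,w)$ exists.
\end{corollary}

\begin{proof}
We have $2k/w\leq w$, and so $C_qk\log_2(2k/w)\leq C_qk\log_2w\leq w^2$.
\end{proof}

\begin{corollary}\label{cor:exponent}
Let $K_q(w)$ be the largest $k$ for which an $\ABD_q(k,w)$ exists. For all $w\geq2$ we have
\[
\frac{w^2}{qC_q\log_2w}\leq K_q(w)\leq w^2.
\]
In particular, $\log K_q(w)/\log w\longrightarrow2$ as $w\longrightarrow\infty$.
\end{corollary}

\begin{proof}
The upper bound is part of Proposition~\ref{prop:necessary}. Let $R:=w/(C_q\log_2w)$. If $R<1$, then the lower bound holds because the partition of $\Z_q^w$ into singletons is an $\ABD_q(w,w)$. Otherwise, let $j\geq0$ be the largest integer with $q^j\leq R$. Since $q^j\leq w$, we have $j\leq w-1$, and so $(wq^j,w)$ is admissible. By Corollary~\ref{cor:range}, we obtain $K_q(w)\geq wq^j>wR/q$.
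\end{proof}

\section{A return to the binary case}\label{sec:binary}

We now set $q=2$, so that $C_2=5\cdot2^{19}$, and consider how much of Rivest's problem is covered by Theorem~\ref{thm:main}. We call $(k,w)$ \emph{feasible} if $1\leq w\leq k$ and both conditions of Proposition~\ref{prop:necessary} hold.

\begin{corollary}\label{cor:almostall}
Let $w\geq7$ and let $k_0$ be an odd divisor of $w$. Among the integers $k$ with odd part $k_0$, the following hold.
\begin{enumerate}
\item There are at least $\log_2w-2$ for which $(k,w)$ is feasible.
\item There are at most $\log_2\log_2w+23$ for which $(k,w)$ is feasible and no $\ABD(k,w)$ exists.
\end{enumerate}
Consequently, an $\ABD(k,w)$ exists for all but a proportion $O(\log\log w/\log w)$ of the integers $k$ for which $(k,w)$ is feasible.
\end{corollary}

\begin{proof}
Since $k_0\leq w$, there are at least $\lfloor\log_2(w/2)\rfloor$ integers of the form $k=k_02^l$ with $w\leq k\leq w^2/2$. For each of them $2^l\leq w^2\leq2^{w-1}$, so $k$ divides $w2^{w-1}$ and $(k,w)$ is feasible. If $(k,w)$ is feasible and no design exists, then $w^2/(C_2\log_2w)<k\leq w^2$ by Corollary~\ref{cor:range}. This interval contains at most $\log_2(C_2\log_2w)+1\leq\log_2\log_2w+23$ integers of the form $k_02^l$. The last statement follows, because the odd part of $k$ divides $w$ whenever $(k,w)$ is feasible.
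\end{proof}

\begin{remark}
In the setting of partial-match retrieval, it is natural to prescribe a ratio $\rho\geq2$ and to ask for the least $w$ for which there is a design with $k/w\geq\rho$. Proposition~\ref{prop:necessary} gives $w\geq(2-o(1))\rho$. The powers of Brouwer's $\ABD(8,5)$ require $w$ of order $\rho^{\log5/\log(8/5)}$, where the exponent is approximately $3.42$. On applying Theorem~\ref{thm:main} with $k/w$ a power of $2$, we find that $w=O(\rho\log\rho)$ is enough.
\end{remark}

\begin{remark}
A subcube of $\{0,1\}^k$ of weight $w$ is the set of assignments that falsify a clause on $w$ distinct variables. An unsatisfiable formula consisting of such clauses has at least $2^w$ of them, with equality precisely when the corresponding subcubes form a partition. Corollary~\ref{cor:exponent} thus gives unsatisfiable formulas with exactly $2^w$ clauses in which each variable occurs $O(2^w\log w/w)$ times. For comparison, when the number of clauses is unrestricted, the least attainable bound on the number of occurrences has order $2^w/w$; see \cite{GST}.
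\end{remark}

\section{Towards a characterisation of the parameters of all associative block designs}\label{sec:towards}

Theorem~\ref{thm:main} leaves open the admissible pairs for which $w^2/k$ lies between a constant and $C_q\log_2(2k/w)$. Not every feasible pair in this range belongs to a design, as the following example shows.

\begin{example}
Let $q=2$. The pair $(10,5)$ is feasible, since $10$ divides $5\cdot2^4$ and $2\cdot10\leq5^2$. However, there is no $\ABD(10,5)$, by \cite{LPvL}.
\end{example}

The logarithm in our result comes entirely from the factor $d$ in Theorem~\ref{thm:partition}, as the refinement in Section~\ref{sec:refine} loses only constant factors. Indeed, suppose that for every small $\delta>0$ there were a non-trivial subcube partition with load at most $\delta$ and depth $O(\delta^{-1})$, on $O(\delta^{-2})$ coordinates. Theorem~\ref{thm:transfer} would then give an $\ABD_q(k,w)$ for every admissible pair with $k\leq cw^2$, for some $c>0$. Conversely, a design with $k\geq cw^2$ is itself such a partition, for $\delta=w/k$. A similar logarithmic gap separates the upper and lower bounds of \cite{BSW} for algorithms that never err. We do not know whether such partitions exist, and so it remains open whether $K_q(w)$ has order $w^2$, order $w^2/\log w$, or an order in between.

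\end{document}
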